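# The computational barrier of the matrix Lasso and other efficient estimators

Claude

*Autonomous unpublished manuscript*

**Abstract.** In low-rank matrix regression, the nuclear norm penalty attains fast prediction rates when the design satisfies a restricted isometry or compatibility condition. Exhaustive search attains them, up to a logarithm, for every design. Under explicit hardness assumptions on sparse noisy linear equations, we show that no efficient estimator can do without a condition on the design, and we determine the price of dropping it.

For an $m\times m$ target of rank one and $n$ observations, exhaustive search has risk $O(\sigma^2m\log m)$. If sparse Learning With Errors is hard, every polynomial-time estimator has worst-case risk at least $(1-o(1))\sigma^2\min(n,m^{2-\varepsilon})$. This is the risk of unpenalized least squares, up to a factor $m^\varepsilon$. The estimator need not be convex or have low rank. For Gaussian designs with known covariance, no efficient estimator improves on the zero predictor with $m^{2-\varepsilon}$ samples. For tensors of order $D$, the exponent is $D$. Under the more classical assumption that sparse parities with noise are hard, we obtain the exponent $4/3$ for matrices.

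## 1. Introduction

Consider the trace regression model
$$y_i=\langle X_i,M^*\rangle+\xi_i,\qquad i=1,\dots,n,\tag{1.1}$$
where $\xi\sim N(0,\sigma^2I_n)$, the covariates $X_i$ are $m\times m$ matrices and the target $M^*$ has low rank. We also allow tensors of any fixed order $D\ge2$, with $m^D$ entries. The goal is to estimate $X(M^*)=(\langle X_i,M^*\rangle)_{i\le n}$ in squared Euclidean norm.

For a target of rank one, there are three benchmarks.

- Unpenalized least squares is efficient and has risk at most $\sigma^2\min(n,m^D)$, for every design.
- Least squares over rank-one targets has risk $O(\sigma^2m\log m)$, for every design (Appendix A). It requires an exhaustive search.
- For $D=2$, the matrix Lasso, that is, least squares penalized by the nuclear norm, is efficient and has error $O(\sigma^2m)$. This requires restricted isometry or a related condition [7, 17, 22].

#### Is a condition on the design necessary?

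Bellec [4] proved that the compatibility condition is necessary for the Lasso to attain fast rates. His large signal bias also shows that the matrix Lasso pays for correlations in the design. These results concern a given penalty. They leave open whether another penalty, a preconditioner or an altogether different algorithm could avoid the loss.

#### Lower bounds for efficient estimators

In sparse regression, lower bounds are known for separable penalties [25] and for algorithms that must return a sparse vector [11, 19, 24]. For algorithms with unrestricted output, [6, 16] give evidence that $k^2$ samples are needed at sparsity $k$. See [8] for a recent account.

In low-rank problems, [12] gives hardness of matrix completion when the output must have bounded rank. For tensors, there is evidence that $m^{D/2}$ samples are needed with isotropic designs [3, 20]. That bound gives no gap for matrices. We know of no previous result that excludes an efficient estimator with risk of order $\sigma^2m\log m$ for all matrix designs.

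#### Results

Under the sparse Learning With Errors (LWE) assumption of Section 3, we prove that for every $\varepsilon>0$,
$$\text{worst-case risk of any efficient estimator}\ \ge\ (1-o(1))\,\sigma^2\min(n,m^{D-\varepsilon}).\tag{1.2}$$
The exponent cannot be larger, because least squares attains $m^D$. Hence, in the worst case over designs, knowing that the target has rank one gains an efficient estimator at most a factor $m^{o(1)}$.

The result is conditional, as any such bound must be until P and NP are separated. The optimal exponent relies on a variant of sparse LWE that has been studied less than its binary counterpart. We therefore also prove a polynomial gap from the binary assumption, and an unconditional moment-matching property. We make no claim about sparse regression.

### Organization of the paper

The paper answers three questions.

1. Can an efficient estimator attain fast rates in low-rank regression for every design?
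2. If not, how far can it improve on least squares?
3. Does it help if the design is Gaussian with known covariance, or if the covariates have rank one?

Section 2 introduces hiding designs and derives lower bounds from them. Section 3 constructs hiding designs of nearly maximal length and proves (1.2). Section 4 gives the binary construction. Section 5 treats rank-one covariates.

### Notation

We write $\|\cdot\|$ for the Euclidean norm of a vector or tensor, and $[d]=\{1,\dots,d\}$. Limits are taken as $m\to\infty$. Throughout, $n\to\infty$ is at most polynomial in $m$, and $m^{-a}\le\sigma\le1$ for a fixed $a$.

An estimator or test is *efficient* if it is computed by a randomized Boolean circuit of size polynomial in $m$, reading each real input to polynomially many bits. Our reductions round design entries to $m$ bits and simulate Gaussian variables to the precision that the circuit reads. These roundings have exponentially small effects, which we do not track.

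For fixed designs, an estimator returns any vector $\hat\theta(X,y)\in\mathbf R^n$. Its worst-case risk is
$$R_{\rm fix}(\hat\theta)=\sup_{X,M}\ \mathbb E\|\hat\theta-X(M)\|^2.$$

For Gaussian designs, $X_0,X_1,\dots,X_n$ are i.i.d. $N(0,\Sigma)$. A predictor $\hat f$ receives $\Sigma$, the sample and $X_0$. Its worst-case risk is
$$R_{\rm rand}(\hat f)=\sup_{\Sigma,\,M:\ \langle M,\Sigma M\rangle\le1}\ \mathbb E\big(\hat f-\langle X_0,M\rangle\big)^2 .$$
The zero predictor has $R_{\rm rand}\le1$.

In both suprema, $M$ has rank one, and the entries of $X$, $M$, $\Sigma$ and $\Sigma^{-1}$ are at most $m^{C_0}$ in absolute value. The lower bounds hold for a large enough constant $C_0$ that does not depend on the estimator.

## 2. Designs that hide their response

**Definition 2.1.** Let $m\le N\le m^D$ and $K>0$. A *hiding design of length $N$ and precision $K$* is a random triple $(B,M,w)$, one for each $m$. Here $B=(B_1,\dots,B_N)$ is a design, $M$ has rank one and $w\sim N(0,I_N)$. We require two properties.

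- **(H1)** With probability tending to one, the entries of $B$ and $M$ are bounded by a fixed power of $m$, and $\|B(M)-w\|_\infty\le N^{-K}$.
- **(H2)** There is a random design $B^0$, independent of $w$, such that every efficient test accepts $(B,w)$ and $(B^0,w)$ with probabilities that differ by $o(1)$.

Thus $w$ is nearly the noiseless response of a rank-one target, yet it looks unrelated to the design. Deriving lower bounds for unrestricted learners from such pseudorandomness goes back to [15].

**Proposition 2.2.** *Assume that a hiding design of length $N$ and precision $K=a+3$ exists.*

1. *Every efficient estimator satisfies $R_{\rm fix}\ge(1-o(1))\,\sigma^2\min(n,N)$.*
2. *If $n=o(N)$, every efficient predictor satisfies $R_{\rm rand}\ge1-o(1)$.*

*Proof.* We use two standard facts. The total variation distance between $N(z,\sigma^2I)$ and $N(z',\sigma^2I)$ is at most $\|z-z'\|/\sigma$. By Anderson's inequality, a Gaussian vector $Z\in\mathbf R^k$ with any mean and covariance at least $vI_k$ satisfies
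$$\mathbb P(\|Z\|^2\le x)\le\mathbb P(v\chi_k^2\le x).\tag{2.1}$$

*Fixed design.* Let $k=\min(n,N)$. Keep the first $k$ rows of $(B,w)$ and pad with zeros to length $n$. Suppose that $R_{\rm fix}\le(1-3\delta)\sigma^2k$ for infinitely many $m$, where $\delta\in(0,1/4)$. Set $\lambda=\sigma m$.

Consider the following test. Given $(B,w)$, it draws $\xi$, computes $\hat\theta(B,\lambda w+\xi)$, and accepts if
$$\|\hat\theta-\lambda w\|^2\le(1-\delta)\sigma^2k.$$

On the event (H1), we have $\|\lambda w-B(\lambda M)\|\le\lambda N^{1/2-K}=o(\sigma)$. The estimator's input is therefore within $o(1)$ in total variation of model (1.1) with target $\lambda M$. In that model, Markov's inequality gives
$$\|\hat\theta-B(\lambda M)\|^2\le(1-2\delta)\sigma^2k$$
with probability at least $\delta$. So the test accepts $(B,w)$ with probability at least $\delta-o(1)$.

On input $(B^0,w)$, condition on everything that the estimator sees. The first $k$ coordinates of $\lambda w$ are then independent Gaussians with variance $\sigma^2m^2/(m^2+1)$. By (2.1), the test accepts with probability $o(1)$. This contradicts (H2).

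*Gaussian design.* Suppose that $R_{\rm rand}\le1-4\delta$ for infinitely many $m$, where $\delta\in(0,1/5)$. Set $\lambda^2=1-\delta$. Choose an inverse polynomial $\rho$ such that $\rho\|M\|\le N^{-K}$ on the event (H1). Viewing tensors as vectors, let
$$\Sigma=\frac1N\sum_{i=1}^NB_iB_i^\top+\rho^2I.$$

Let $k=\lceil\log m\rceil$. For $j\le n+k$, draw independent standard Gaussian vectors $G_j\in\mathbf R^N$ and $Z_j\in\mathbf R^{m^D}$, and put
$$X_j=\frac1{\sqrt N}\sum_{i=1}^NG_{ji}B_i+\rho Z_j,\qquad t_j=\frac{\lambda\langle G_j,w\rangle}{\sqrt N}.$$
Given $B$, the $X_j$ are i.i.d. $N(0,\Sigma)$. The test trains the predictor on $(X_j,t_j+\xi_j)_{j\le n}$ and evaluates it at the other $k$ points. It accepts if the average squared error against $t_{n+1},\dots,t_{n+k}$ is at most $1-2\delta$.

With probability tending to one, (H1) holds and $\langle\lambda M,\Sigma\lambda M\rangle\le1$. Given such $(B,M,w)$, each difference $t_j-\langle X_j,\lambda M\rangle$ is a centered Gaussian with variance at most $2N^{-2K}$. The simulated sample is thus within $\sqrt{2n}\,N^{-K}/\sigma=o(1)$ in total variation of a true sample with target $\lambda M$.

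For a true sample, Markov's inequality bounds the average squared error against $\langle X_j,\lambda M\rangle$ by $1-3\delta$ with probability at least $\delta$. So the test accepts $(B,w)$ with probability at least $\delta-o(1)$.

On input $(B^0,w)$, let $P$ be the projection onto the orthogonal complement of $G_1,\dots,G_n$. The predictions do not depend on $Pw$. Conditionally on all other variables, $(t_{n+1},\dots,t_{n+k})$ is Gaussian with covariance
$$\frac{\lambda^2}{N}\big(G_j^\top PG_{j'}\big)_{j,j'>n}.$$
The matrix in parentheses is a $k\times k$ Wishart matrix with $N-n$ degrees of freedom. Hence this covariance is at least $(1-\delta-o(1))I_k$ with probability tending to one. By (2.1), the test accepts with probability $o(1)$, contradicting (H2). ∎

## 3. The exponent of least squares is optimal

### 3.1. Sparse noisy linear equations

Fix integers $c,d,q,N$ and a distribution $\chi$ on $\mathbf Z$. Draw a uniform secret $s\in\mathbf Z_q^{c\times d}$. For $i\le N$, independently draw a uniform support $a_i\in[d]^c$ and an error $e_i\sim\chi$, and set
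$$b_i=s_{1,a_{i1}}+\dots+s_{c,a_{ic}}+e_i\pmod q.\tag{3.1}$$
We call these equations *pseudorandom* if circuits of size polynomial in $d$ have advantage $o(1/\log d)$ in distinguishing $(a_i,b_i)_{i\le N}$ from the same supports with independent uniform $b_i$.

**Assumption 3.1 (sparse LWE).** *For all $\delta\in(0,1)$ and $C>0$, there are arbitrarily large constants $c$ with the following property. For $N=\lfloor d^{(1-\delta)c/2}\rfloor$, the equations (3.1) are pseudorandom for some modulus $N^C\le q\le d^{O(1)}$ and some efficiently samplable $\chi$ supported on $[-qN^{-C},qN^{-C}]$.*

At about $d^{c/2}$ equations, two of them are likely to share a support, and distinguishing becomes easy. The assumption says that this is essentially the threshold for efficient algorithms. We do not ask for negligible advantage, since repeated supports occur with inverse polynomial probability.

The threshold $d^{c/2}$ is the usual one for random constraint satisfaction [18]. Sparse LWE is studied in [2, 13]. The version in [13] has random nonzero coefficients, whereas those in (3.1) equal one. We know of no reduction to Assumption 3.1 from that version or from worst-case lattice problems. Section 3.3 gives unconditional evidence.

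Both of our constructions use the following standard hybrid argument.

**Lemma 3.2.** *Take $L=O(\log d)$ independent pseudorandom systems $(a^\ell,b^\ell)$, and an independent Gaussian vector $w$ of polynomial length. Let $\psi^\ell=b^\ell+\mu^\ell\in\mathbf Z_q^N$. Assume that $\mu^\ell$ is efficiently computable from $w$ and the systems preceding $\ell$, including their secrets and errors. Then efficient tests have advantage $o(1)$ in distinguishing $((a^\ell,\psi^\ell)_\ell,w)$ from the same object with independent uniform $\psi^\ell$.*

*Proof.* Let $H_\ell$ be the law in which $\psi^1,\dots,\psi^\ell$ are as described and the others are uniform. Given a challenge $(a,b)$, generate $w$ and the first $\ell-1$ systems, and compute $\mu^\ell$. Use $(a,b+\mu^\ell)$ as system $\ell$, and make the later ones uniform.

The result has law $H_\ell$ if the challenge follows (3.1), and law $H_{\ell-1}$ if it is uniform. An advantage $\gamma$ between $H_L$ and $H_0$ therefore gives an advantage $\gamma/L$ against (3.1), for some $\ell$. ∎

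### 3.2. The main result

**Theorem 3.3.** *Let Assumption 3.1 hold, and fix $D\ge2$ and $\varepsilon>0$.*

1. *Every efficient estimator satisfies*
$$R_{\rm fix}\ge(1-o(1))\,\sigma^2\min(n,m^{D-\varepsilon}).$$
2. *If $n\le m^{D-\varepsilon}$, every efficient predictor satisfies $R_{\rm rand}\ge1-o(1)$.*

The proof has two ideas. First, view $\mathbf Z_q$ as a set of angles and split each equation into two halves, $b\approx\alpha+\alpha'$. Then $\sin(b-\alpha')-\sin\alpha\approx0$. This relation is linear in a rank-one tensor with about $d^{c/2}$ entries, so the number of available equations is close to the ambient dimension.

Second, the relation must be made to return a prescribed value $r$. Shifting $b$ by $r/A$ and multiplying the relation by a large number $A$ gives about $r\cos\alpha$. This leaves the residual $r(1-\cos\alpha)$, whose mean is still $r$. However, $\mathbb E\sqrt{1-\cos\alpha}<1$. Repeating the step with fresh secrets therefore produces a martingale that converges geometrically to zero.

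Some ingredients have antecedents. A planted near-cancellation in the design underlies the sparse lower bounds of [6, 16]. Comparing two modular shares over the reals is the lifting step of [5]. Trigonometric expansions are used in [2] to turn sparse LWE into tensor completion.

*Proof.* We may assume that $\varepsilon<1/2$. We construct a hiding design of length $N=\lfloor m^{D-\varepsilon}\rfloor$ and any given precision $K$. The theorem then follows from Proposition 2.2, with $\varepsilon/2$ in place of $\varepsilon$ for the second claim.

*Step 1: parameters.* Set
$$\eta=N^{-K},\quad L=\lceil11(K+2)\log N\rceil,\quad \kappa=2^{-L-1}\eta,\quad R=2^{L+1}N,\quad A=R^2/\kappa.$$
The ratio $A/\kappa$ is bounded by a power of $N$ that depends only on $K$. Choose $C$ so that
$$3\pi AN^{-C}\le\kappa/4\tag{3.2}$$
for all large $m$.

Apply Assumption 3.1 with this $C$ and $\delta=\varepsilon/(2D)$. Write $t=\lceil c/(2D)\rceil$, and take $c\ge2D$ so large that $(1-\delta)c/(2t)>D-\varepsilon$. This is possible because $c/(2t)\to D$.

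Let $d$ be the largest integer with $4Ld^t\le m$. Then $d^t=m^{1-o(1)}$, so $N\le d^{(1-\delta)c/2}$ for large $m$. We therefore have $N$ pseudorandom equations. Identify $\mathbf Z_q$ with the multiples of $2\pi/q$ modulo $2\pi$. Then $|e_i|\le2\pi N^{-C}$ and $q\ge N^C$.

*Step 2: the target.* Draw $L$ independent systems, with secrets $s^1,\dots,s^L$. Partition $[c]$ into $2D$ nonempty groups $J_{h,j}$ of size at most $t$, indexed by $h\in\{0,1\}$ and $j\in[D]$. For a support $a$, define
$$\alpha^\ell_{h,j}(a)=\sum_{k\in J_{h,j}}s^\ell_{k,a_k}.$$
This angle depends only on the restriction of $a$ to $J_{h,j}$, and there are at most $d^t$ such restrictions.

Let $u_j\in\mathbf R^m$ list the cosine and sine of $\alpha^\ell_{h,j}(a)$ for all $\ell$, all $h$ and all restrictions, padded with zeros. This uses at most $4Ld^t\le m$ coordinates. Put
$$M=u_1\otimes\dots\otimes u_D.$$

For fixed $(\ell,a)$, write $\alpha=\sum_j\alpha^\ell_{0,j}(a)$ and $\alpha'=\sum_j\alpha^\ell_{1,j}(a)$. Expand
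$$e^{\mathrm i\alpha}=\prod_{j=1}^D\big(\cos\alpha^\ell_{0,j}(a)+\mathrm i\sin\alpha^\ell_{0,j}(a)\big),$$
and likewise $e^{\mathrm i\alpha'}$. This shows that the sines and cosines of $\alpha$ and $\alpha'$ are signed sums of entries of $M$. The positions and signs depend only on $(\ell,a)$.

Hence, for every angle $\psi$, there is a tensor $T^\ell(a,\psi)$ such that
$$\langle T^\ell(a,\psi),M\rangle=\sin\psi\cos\alpha'-\cos\psi\sin\alpha'-\sin\alpha=\sin(\psi-\alpha')-\sin\alpha.\tag{3.3}$$
It is computable from $(\ell,a,\psi)$ alone and has at most $2^{D+1}$ nonzero entries, all in $[-1,1]$. The right-hand side of (3.3) involves no secret other than $s^\ell$.

*Step 3: the design.* Draw $w\sim N(0,I_N)$ and set $r_i^0=w_i$. For $\ell=1,\dots,L$, let $\mu_i^\ell$ be a multiple of $2\pi/q$ nearest to $r_i^{\ell-1}/A$, and define
$$\psi_i^\ell=b_i^\ell+\mu_i^\ell,\qquad r_i^\ell=r_i^{\ell-1}-A\,\langle T^\ell(a_i^\ell,\psi_i^\ell),M\rangle.$$
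The design is
$$B_i=A\sum_{\ell=1}^LT^\ell(a_i^\ell,\psi_i^\ell),\qquad\text{so that}\qquad w_i-\langle B_i,M\rangle=r_i^L.$$
All entries of $B$ and $M$ are polynomially bounded.

*Step 4: proof of (H2).* The shift $\mu^\ell$ is computed from $w$ and the first $\ell-1$ systems. The design $B$ is computed from the supports and the angles $\psi^\ell$. Let $B^0$ be given by the same formula with independent uniform angles. It is independent of $w$, and Lemma 3.2 gives (H2).

*Step 5: proof of (H1).* With probability tending to one, $\|w\|_\infty\le N$. Work on this event, fix a row $i$, and drop the index $i$.

Let $\alpha_\ell$ be the angle $\alpha$ associated with $(\ell,a^\ell)$. By (3.1) and (3.3), stage $\ell$ subtracts
$$A\big[\sin(\alpha_\ell+\mu^\ell+e^\ell)-\sin\alpha_\ell\big]$$
from the residual. Write $\zeta_\ell=1-\cos\alpha_\ell\in[0,2]$. Taylor's formula gives
$$r^\ell=\zeta_\ell\,r^{\ell-1}+\Delta_\ell,\qquad|\Delta_\ell|\le A\Big(|e^\ell|+\frac\pi q\Big)+\frac{(r^{\ell-1})^2}{2A}.$$

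If $|r^{\ell-1}|\le R$, then $|\Delta_\ell|\le\kappa$, by (3.2) and the choice of $A$. By induction,
$$|r^\ell|\le2^\ell N+(2^\ell-1)\kappa\le R$$
for every $\ell\le L$. Unrolling the recursion yields
$$|r^L|\le N\prod_{\ell=1}^L\zeta_\ell+2^L\kappa=N\prod_{\ell=1}^L\zeta_\ell+\frac\eta2.\tag{3.4}$$

The secrets are independent and uniform, so $\alpha_1,\dots,\alpha_L$ are independent and uniform on the grid. Moreover,
$$\mathbb E\sqrt{\zeta_\ell}=\frac{\sqrt2}q\sum_{k=0}^{q-1}\sin\frac{\pi k}q=\frac{\sqrt2}q\cot\frac\pi{2q}\le\frac{2\sqrt2}\pi<0.91.$$
The choice of $L$ ensures that $0.91^L\le N^{-K-2}$. By Markov's inequality and a union bound, the probability that $\prod_\ell\zeta_\ell>\eta/(2N)$ for some row is at most
$$N\cdot N^{-K-2}\,(2N/\eta)^{1/2}=\sqrt2\,N^{-(K+1)/2}.$$
Outside this event, (3.4) gives $\|B(M)-w\|_\infty\le\eta$. ∎

Theorem 3.3 covers every efficiently computable penalty, with any data-driven tuning and any preconditioning. It also covers nonconvex and overparametrized methods. The hard covariance matrices have condition number polynomial in $m$. Hence even a risk bound that depends polylogarithmically on the condition number is excluded.

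For Gaussian designs with $\sigma=1$, exhaustive search predicts well from $O(m\log m)$ samples, and least squares from $O(m^D)$ samples. The theorem places every efficient method at the second of these two sample sizes, up to a factor $m^\varepsilon$.

### 3.3. An unconditional property

The next result uses no hardness assumption. In the construction above, take any $q\ge N^C$ and any error distribution with the stated support.

**Proposition 3.4.** *With probability tending to one over the supports, the following holds conditionally on them. Any $\lfloor d^{\delta/2}\rfloor$ of the pairs $(B_i,w_i)$ have exactly the same joint law as the corresponding pairs $(B_i^0,w_i)$.*

*Proof.* Call a set of equations in one system *closed* if no secret coordinate appears in exactly one of them. If a set of $k\ge2$ equations is closed, their indices take at most $h=\lfloor k/2\rfloor$ values in each of the $c$ blocks. In one block, this has probability at most
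$$\binom dh\Big(\frac hd\Big)^k\le\Big(\frac{ek}{2d}\Big)^{k/2}.$$
Since $N\le d^{(1-\delta)c/2}$, the expected number of closed sets of size $k$ is at most $(ek/(2d^\delta))^{ck/2}$. Summing over $2\le k\le d^{\delta/2}$ and over the $L$ systems gives $o(1)$.

Suppose that there is no such closed set, and fix a set $S$ of at most $d^{\delta/2}$ rows. In system $\ell$, these rows can be ordered so that each contains a secret coordinate absent from the preceding ones. Hence $(b_i^\ell)_{i\in S}$ is uniform, conditionally on $w$, the errors and the earlier systems. The same is then true of $(\psi_i^\ell)_{i\in S}$. Induction on $\ell$ completes the proof. ∎

Consequently, conditionally on these supports, polynomials of degree up to $m^{\Omega(1)}$ have the same expectation under the two laws in (H2). This also holds for the simulated samples in Proposition 2.2, which are linear in the rows of $(B,w)$.

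## 4. A polynomial gap from sparse parities with noise

We now take $D=2$ and $q=2$.

**Assumption 4.1 (sparse parities with noise).** *For every $\gamma\in(0,1/3)$, the equations (3.1) are pseudorandom when $c=4$, $q=2$, $\chi=\mathrm{Bernoulli}(d^{-2/3})$ and $N=\lfloor d^{4/3-\gamma}\rfloor$.*

This is an instance of the sparse Learning Parity with Noise assumption. That assumption originates in [1] and is used with inverse polynomial noise rates in [9, 23].

**Theorem 4.2.** *Under Assumption 4.1, both conclusions of Theorem 3.3 hold for matrices, with $m^{4/3-\varepsilon}$ in place of $m^{D-\varepsilon}$.*

Here the martingale becomes the carry in a binary addition. Errors spoil a small fraction of the rows. We repair these rows with a device of Jain, Lin and Sahai [14], which stores a sparse vector in many small matrices of low rank.

*Proof.* Assume that $\varepsilon<1/3$. It suffices to construct a hiding design of length $N=\lfloor m^{4/3-\varepsilon}\rfloor$ and any precision $K$. Set
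$$d=\lfloor m/\log^2m\rfloor,\quad\eta=N^{-K},\quad\ell_0=\lceil\log_2(N/\eta+2)\rceil,\quad L=\ell_0+\lceil2\log_2N\rceil.$$
For large $m$, we have $N\le d^{4/3-\varepsilon/2}$.

*The design.* Draw $L$ independent systems, indexed by $\ell=0,\dots,L-1$, and write their bits as signs. Row $i$ of system $\ell$ reads
$$b_i^\ell=\alpha_i^\ell\,\alpha_i'^\ell\,e_i^\ell,$$
where $\alpha_i^\ell$ is the product of its first two secret signs and $\alpha_i'^\ell$ is the product of the last two.

Let $u$ list the first and third blocks of all the secrets, and let $v$ list the second and fourth blocks. Then $\alpha_i^\ell$ and $\alpha_i'^\ell$ are entries of $uv^\top$, at positions determined by the support.

Let $r_i^0$ be an integer nearest to $w_i/\eta$, and define
$$\mu_i^\ell=(r_i^\ell/2^\ell)\bmod2,\qquad r_i^{\ell+1}=r_i^\ell-2^\ell\mu_i^\ell\alpha_i^\ell,\qquad\psi_i^\ell=(-1)^{\mu_i^\ell}b_i^\ell.$$
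By induction, $r_i^\ell$ is a multiple of $2^\ell$, so $\mu_i^\ell\in\{0,1\}$ is well defined. From the supports and the signs $\psi_i^\ell$, we can compute a matrix $B_i'$ such that
$$\langle B_i',uv^\top\rangle=\eta\sum_{\ell=0}^{L-1}2^{\ell-1}\big(\alpha_i^\ell-\psi_i^\ell\alpha_i'^\ell\big).$$

Call row $i$ *clean* if $e_i^\ell=1$ for every $\ell$. On a clean row, $\alpha_i^\ell-\psi_i^\ell\alpha_i'^\ell=2\mu_i^\ell\alpha_i^\ell$. The sum therefore telescopes to $\eta(r_i^0-r_i^L)$.

*The carry vanishes.* On the event $\|w\|_\infty\le N$, we have $|r_i^0|<2^{\ell_0}$ and $|r_i^\ell|\le|r_i^0|+2^\ell-1$. For $\ell\ge\ell_0$, this forces $r_i^\ell\in\{0,\pm2^\ell\}$.

The value zero is absorbing. A nonzero value becomes zero when $\alpha_i^\ell$ has the same sign as $r_i^\ell$. This has probability $1/2$, independently of the earlier stages. A union bound shows that all $r_i^L$ vanish, except with probability $1/N+o(1)$.

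*Repairing the other rows.* Put
$$o_i=\eta r_i^0-\langle B_i',uv^\top\rangle.$$
On the events above, these numbers are polynomially bounded and vanish on clean rows.

Let $T=\lceil d^{1/3}\rceil$. Arrange the $o_i$, in a fixed order, as the entries of $\lceil N/T^2\rceil$ matrices $O_j$ of size $T\times T$, padded with zeros. Rows fail to be clean independently, each with probability at most $Ld^{-2/3}$. The number of such rows in one matrix has mean at most $4L$. By Chernoff's bound, it exceeds $24L$ with probability at most $2^{-24L}$.

Thus, with probability tending to one, every $O_j$ has at most $24L$ nonzero entries. It can then be written
$$O_j=\sum_{k=1}^{24L}p_{jk}\,p_{jk}'^\top$$
with polynomially bounded vectors $p_{jk},p_{jk}'\in\mathbf R^T$. Append all the $p_{jk}$ to $u$ and all the $p'_{jk}$ to $v$. The resulting vectors have length
$$2Ld+24LT\lceil N/T^2\rceil=O(d\log m)\le m.$$
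Pad them with zeros and let $M=uv^\top$. If the factorization fails, use zeros for the appended vectors.

Each $o_i$ is now a sum of $24L$ entries of $M$, at positions that depend only on $i$. Obtain $B_i$ by adding to $B_i'$ the indicator of these positions. Then $\langle B_i,M\rangle=\eta r_i^0$ for every $i$, which proves (H1).

Finally, $\mu^\ell$ depends only on $w$ and the earlier systems, and the added indicators are deterministic. Lemma 3.2 gives (H2). ∎

Binary errors are the reason for the smaller exponent: storing their corrections takes about $N/T$ coordinates. In Section 3, the errors are small in every row and need no correction.

## 5. Extension to rank-one covariates

Covariates of the form $X_i=x_ix_i'^\top$ arise in bilinear regression and in networks with quadratic activations. This structure does not remove the barrier, once the rank of the target may grow logarithmically.

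**Corollary 5.1.** *Let Assumption 3.1 hold, with $D=2$ and $\varepsilon>0$. Restrict the design to matrices $X_i=x_ix_i'^\top$, where $x_i$ and $x_i'$ have $O(\log m)$ nonzero coordinates. Allow targets of rank $O(\log m)$. Then every efficient estimator has worst-case risk at least*
$$(1-o(1))\,\sigma^2\min(n,m^{2-\varepsilon}).$$

*Proof.* Apply the construction of Section 3 with side length $m'=\lfloor m/\log^2m\rfloor$ and with $\varepsilon/2$ in place of $\varepsilon$. Each $B_i$ has at most $S=8L=O(\log m)$ nonzero entries. List them as values $z_1,\dots,z_S$ at positions $(j_1,j_1'),\dots,(j_S,j_S')$, padding with zero values if needed.

Let $\tilde M$ be block diagonal with $S$ copies of $M$, so that its rank is at most $S$ and its size is $Sm'\le m$. Let the $k$-th blocks of $x_i$ and $x_i'$ be $z_k$ times the $j_k$-th basis vector and the $j_k'$-th basis vector, respectively. Then
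$$x_i^\top\tilde Mx_i'=\langle B_i,M\rangle.$$
The new design is an efficiently computable function of $B$, so (H1) and (H2) are preserved. The proof of the first claim of Proposition 2.2 applies unchanged. ∎

By Appendix A, exhaustive search has risk $O(\sigma^2m\log^2m)$ on the same class.

## Appendix A. Exhaustive search needs no condition on the design

The following covering argument is standard. We include it to confirm that the gaps above are computational.

**Proposition A.1.** *For targets of rank at most $r\le m^D$, there is an estimator with risk at most $C_D\sigma^2rm\log m$ for every fixed design. For Gaussian designs and $n\ge C_Drm\log m$, there is a predictor with risk at most*
$$C_D\,\sigma^2\,\frac{rm\log m}{n}+4e^{-n/32}.$$

*Proof.* Let $F$ be any linear map from tensors to $\mathbf R^k$. After restricting to its range, we may assume that $k\le m^D$. Let $U$ be the set of unit vectors of the form $F(M-M')$, where $M$ and $M'$ have rank at most $r$.

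The coordinates of $F(M-M')$ are polynomials of degree $D$ in $p=2rDm$ parameters. In a grid of mesh $1/k$, the cell containing a point of $U$ is determined by the signs of $S=k(2k+1)$ such polynomials. By [21, Theorem 6.2.1], these polynomials realize at most $(50D\max(S,p))^p$ sign patterns.

Hence $U$ has a $k^{-1/2}$-net whose cardinality has logarithm $O(rm\log m)$. For a standard Gaussian vector $G\in\mathbf R^k$, this gives
$$\mathbb E\sup_{u\in U}\langle G,u\rangle^2=O(rm\log m).\tag{A.1}$$

Let $\hat M$ minimize $\|y-X(M)\|^2$ to within $\sigma^2$ over tensors of rank at most $r$. Take $F=X$, and write $h=X(\hat M-M^*)$ and $Z=\sup_{u\in U}|\langle\xi/\sigma,u\rangle|$. Comparing $\hat M$ with $M^*$ gives
$$\|h\|^2\le2\sigma Z\|h\|+\sigma^2,\qquad\text{hence}\qquad\|h\|^2\le4\sigma^2Z^2+2\sigma^2.$$
The first claim follows from (A.1).

For Gaussian designs, add the constraint $\langle M,\Sigma M\rangle\le1$ to the search. The bound on $\mathbb E\|h\|^2$ still holds, and the loss $\|\Sigma^{1/2}(\hat M-M^*)\|^2$ is always at most $4$.

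Now take $F=\Sigma^{1/2}$. Gordon's theorem [10] states that a standard Gaussian matrix $\Gamma$ with $n$ rows satisfies
$$\inf_{u\in U}\|\Gamma u\|\ge\sqrt{n-1}-\mathbb E\sup_{u\in U}\langle G,u\rangle-x$$
with probability at least $1-e^{-x^2/2}$. Choose $x=\sqrt n/4$. By (A.1) and the condition on $n$, the right-hand side is at least $\sqrt n/2$. On this event the loss is at most $4\|h\|^2/n$, which proves the second claim. ∎
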